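\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\keep}{Keep}
\DeclareMathOperator{\age}{age}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Randomization Does Not Help Dynamic Servers on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Dynamic Servers problem, requests arrive over time at the nodes of an $n$-node network. Servers can be copied along edges and deleted, and the goal is to minimize the distance covered plus the rent paid for keeping them. The competitive ratio on general networks is logarithmic. On the line, where the problem is the discrete form of the Symmetric Rectilinear Steiner Arborescence problem, Kantor and Kutten (ICALP 2014) showed that the deterministic ratio is $\Theta(\sqrt{\log n})$. They left the randomized ratio between $\Omega(\sqrt[3]{\log n})$ and $O(\sqrt{\log n})$.

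We close this gap, and determine the deterministic and randomized ratios of every weighted tree up to a universal constant. Both are $\Theta(\sqrt{\lambda})$, where $\lambda=O(\log n)$ is an explicit parameter of the tree. In particular, every tree admits a deterministic $O(\sqrt{\log n})$-competitive algorithm, and no randomized algorithm does better on the line.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{dynamic servers} problem of Charikar, Halperin and Motwani~\cite{CHM98}, we start with one server at a node of a network with $n$ nodes. A sequence of $N$ requests arrives over time, and each request needs a server at its node immediately. We may send a copy of a server along an edge, paying the length of the edge, and we may delete any server except the last one. Each server pays one unit of rent per unit of time. The goal is to minimize the total cost. When the servers are copies of a file, this is the \emph{multimedia content delivery} problem, which goes back to Papadimitriou, Ramanathan and Rangan~\cite{PRR95}.

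The problem combines two basic online tasks: building a network that connects the requests, and deciding how long to rent a resource that may be needed again. On general networks the competitive ratio is logarithmic~\cite{CHM98,BKKR12}. The first task alone accounts for this, because simultaneous requests form an instance of online Steiner tree, which has an $\Omega(\log n)$ lower bound on series-parallel graphs~\cite{IW91}.

The price of the second task has been studied mainly on the line. There, the deterministic lower bound is $\Omega(\sqrt{\log n})$~\cite{BC97,CHM98}, and Kantor and Kutten~\cite{KK14} gave a matching algorithm. For randomized algorithms they obtained a lower bound of only $\Omega(\sqrt[3]{\log n})$. This left open whether randomization improves the order of the competitive ratio.

\paragraph{Dynamic Servers on Trees.}
We study the problem on trees with arbitrary edge lengths. Online Steiner tree is trivial on a tree, so any difficulty is caused by the passage of time. To our knowledge, the best bound known for arbitrary trees was the logarithmic bound for general networks.

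\subsection{Connections and Related Work}

A solution can be drawn in the product of the network with the time axis. Sending a copy is a horizontal segment, keeping a server is a vertical segment, and the cost is the total length of the drawing.

\paragraph{Rectilinear Steiner Arborescences.}
On the continuous line, this is the online \emph{symmetric rectilinear Steiner arborescence} (SRSA) problem of Berman and Coulston~\cite{BC97}. Points of the plane arrive in order of height, and each must be joined to the origin by a rectilinear path that never descends. The deterministic ratio is $\Theta(\sqrt{\log N})$~\cite{BC97,KK14}. If the paths must be monotone in both coordinates, it is $\Theta(\log N/\log\log N)$~\cite{KK15}.

\paragraph{Pseudo-online Algorithms.}
Kantor and Kutten~\cite{KK14,KK15} design their algorithms in two stages, and we do the same. The first stage is a \emph{pseudo-online} algorithm, which handles the requests in order but may pay for storage retroactively. The second stage simulates it online: for each location that it visited $\tau$ time units ago, a server is kept within distance $O(\delta\tau)$, where $\delta$ is a parameter.

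On the line, the first stage is the Triangle algorithm of~\cite{CHM98}, which spreads copies over a whole ball around each request. The second stage uses a hierarchy of intervals, each of which has two neighbors. In a tree, a ball can contain arbitrarily many long branches, so both stages need to be replaced.

\paragraph{Data Replication.}
The same tradeoff between storage and transfer arises in cloud storage. Constant ratios are known when all transfers have the same cost; see~\cite{ZTLC25} and the references there.

\subsection{Our Results}

Logarithms are to base $2$. For a path $P$ of length $|P|>0$, let $\mu(P)$ be the smallest number such that the edges of length at most $\mu(P)$ make up at least half of $|P|$. For a weighted tree $T$ with $n\ge2$ nodes, define
\[
\lambda(T)=\max_{P}\ \log\frac{2|P|}{\mu(P)},
\]
where $P$ ranges over the paths of $T$. Since $|P|/(2n)\le\mu(P)\le|P|$, we have $1\le\lambda(T)\le\log(4n)$. This parameter determines the competitive ratio.

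\begin{theorem}\label{thm:main}
On every weighted tree $T$, the optimal deterministic and randomized competitive ratios of the dynamic servers problem are both $\Theta(\sqrt{\lambda(T)})$. On instances with at most $N$ requests, they are both
\[
\Theta\Bigl(\sqrt{\min\{\lambda(T),\log(2N)\}}\Bigr).
\]
The implied constants are universal, and the algorithm does not need to know $N$.
\end{theorem}

For example, a tree with unit edges and diameter $D$ has $\lambda=\log(2D)$. Thus the ratio is $\Theta(\sqrt{\log n})$ on a path and $\Theta(\sqrt{\log\log n})$ on a complete binary tree. If edge lengths at least halve at every step away from a root, then $\lambda\le4$ and the ratio is constant.

The lower bound also holds in the two models of~\cite{KK14}, where it replaces the cube root by the optimal square root.

\begin{corollary}\label{cor:line}
The randomized competitive ratio is $\Theta(\sqrt{\log n})$ for content delivery on the $n$-node line in discrete time, and $\Theta(\sqrt{\log N})$ for SRSA with $N$ points.
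\end{corollary}

Known tree embeddings carry the upper bound to other networks.

\begin{corollary}\label{cor:graphs}
The randomized competitive ratio is $\Theta(\sqrt{\log n})$ for the class of weighted outerplanar graphs, and for the class of weighted graphs of pathwidth at most $p$, for each fixed $p\ge1$.
\end{corollary}

The algorithm appears in Section~\ref{sec:alg}. Its first stage spreads copies only along the path from each request towards a fixed root. The balls around different requests can now overlap, but a charging argument still bounds their total radius by $O(\OPT)$. Its second stage deletes a server when a younger one is nearby. Unrestricted deletions of this kind could cascade and empty a large region, so we perform them on a dyadic schedule. The surviving servers are centers of disjoint balls, which lets us bound the rent with no dependence on the degrees.

The lower bound appears in Section~\ref{sec:lb}. At each of about $\lambda$ distance scales, a batch of requests arrives with probability about $1/\sqrt\lambda$. At this probability, preparing for a batch and ignoring it are equally expensive online, whereas the offline solution prepares only for the batches that arrive.

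\section{Preliminaries}\label{sec:prelim}

Fix a weighted tree $T$ with distance function $d$, and write $\lambda=\lambda(T)$. We view edges as segments, so that $d$ is also defined for their interior points. Servers are kept only at nodes.

\begin{definition}[Dynamic Servers]
An instance consists of an origin $x_0$, which holds a server at time $t_0=0$, and requests $(x_1,t_1),\dots,(x_N,t_N)$, where the $x_i$ are nodes and $0\le t_1\le\dots\le t_N$ are real numbers. Request $i$ is revealed at time $t_i$, and a server must be brought to $x_i$ at that time, before the next request is revealed. Copying a server across an edge is instantaneous and costs the length of the edge. Deleting a server is free, but one server must always remain. The \emph{rent} is the integral of the number of servers over $[0,t_N]$. The total cost is the copying cost plus the rent.
\end{definition}

An algorithm is $c$-competitive if its expected cost on every instance is at most $c\cdot\OPT$, where $\OPT$ is the offline optimum. In particular, the adversary is oblivious.

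\begin{definition}[Histories]
A \emph{history} is a finite rooted tree $R$, directed away from its root, whose vertices are labeled by pairs (position, time). Each arc is either a \emph{hop} from $(u,t)$ to $(v,t)$, where $uv$ is an edge of $T$, or a \emph{wait} from $(u,s)$ to $(u,t)$, where $s\le t$. The length of the hop is $d(u,v)$, and the length of the wait is $t-s$.
\end{definition}

Every solution gives a history rooted at $(x_0,0)$ whose length is the cost of the solution. Each server contributes a chain of waits, joined by a hop to the chain of the server from which it was copied.

We also view arcs as segments along which the label changes at unit speed. Time is then nondecreasing along directed paths, and position is a continuous map from $R$ to $T$. We will repeatedly use the following consequence: if a connected subset of $R$ contains points with positions $y$ and $z$, then its hops cover the path from $y$ to $z$ in $T$.

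The next proposition contains all that we need about $\lambda$ and $\mu$.

\begin{prop}[Long edges and separated nodes]\label{prop:path}
Let $P$ be a path in $T$ of length $L>0$.
\begin{enumerate}
\item[(a)] The edges of $P$ of length at least $2^{1-\lambda}L$ have total length at least $L/2$.
\item[(b)] For every $r\ge\mu(P)$, the path $P$ contains at least $L/(4r)$ nodes at pairwise distance at least $r$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu(P)\ge2^{1-\lambda}L$. By minimality of $\mu(P)$, the edges shorter than $\mu(P)$ have total length less than $L/2$. This gives (a).

For (b), identify $P$ with $[0,L]$. Let $y_1=0$, and let $y_{i+1}$ be the first node at or beyond $y_i+r$, for as long as one exists. Suppose that this selects $m$ nodes. Every node lies in some interval $[y_i,y_i+r)$, so every edge of length at most $\mu(P)$ lies in some interval $[y_i,y_i+2r]$. Hence $2rm\ge L/2$.
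\end{proof}

\section{Algorithm}\label{sec:alg}

This section proves the upper bounds. We begin by replacing $\OPT$ with a quantity that can be computed online. Root $T$ at $x_0$, and count each node as one of its own ancestors. The \emph{root path} of a node is its path to $x_0$.

\begin{definition}[Radii and Marks]
Let $U_0=\{x_0\}$. For $i\ge1$, the \emph{radius} of request $i$ is
\[
\rho_i=\min_{0\le j<i}\ \min_{v\in U_j}\ \max\{d(x_i,v),\,t_i-t_j\},
\]
and $U_i$ is the set of nodes that are ancestors of $x_i$ and lie within distance $\rho_i$ of it. The pairs $(v,t_i)$ with $v\in U_i$ and $i\ge0$ are called \emph{marks}. The \emph{total radius} is $S=\sum_{i=1}^N\rho_i$.
\end{definition}

These are one-sided versions of the radii and bases of the Triangle algorithm~\cite{CHM98}. One-sided bases were also used, for the directed line, in~\cite{KK15}.

\begin{lemma}[Reduction to the Total Radius]\label{lem:radius}
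$S\le16\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $R$ be the history of an optimal solution, and consider a request $i$ with $\rho_i>0$. Start at a point of $R$ labeled $(x_i,t_i)$ and walk towards the root of $R$. Stop as soon as the time equals $t_i-\rho_i/4$ or the distance from $x_i$ equals $\rho_i/4$. This must happen, because $\max\{d(x_i,x_0),t_i\}\ge\rho_i$. Let $\sigma_i$ be the directed path from the stopping point to the point where we began. All its positions are within distance $\rho_i/4$ of $x_i$, and all its times lie in
\[
I_i=[t_i-\rho_i/4,\ t_i].
\]
Let $Y_i$ be the set of interior points of hops of $R$ whose time lies in $I_i$ and whose position lies on the root path of $x_i$, at distance less than $\rho_i$ from $x_i$.

We charge request $i$ to a subset of $R$ of length at least $\rho_i/8$, according to its type.
\begin{itemize}
\item \emph{Type 1: $Y_i$ has length at least $\rho_i/8$.} We charge $Y_i$.

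\item \emph{Type 2: $i$ is not of type 1, and $\sigma_i$ starts at time $t_i-\rho_i/4$.} We charge the points on waits of $\sigma_i$ with time in $[t_i-\rho_i/4,\,t_i-\rho_i/8]$.

\item \emph{Type 3: all other requests.} Here $\sigma_i$ starts at a position $y$ with $d(x_i,y)=\rho_i/4$, and its hops cover the path from $x_i$ to $y$. This path ascends to a point $a_i$, possibly $x_i$ itself, and then descends. Since $i$ is not of type 1, we have $d(x_i,a_i)<\rho_i/8$. The descending part is therefore longer than $\rho_i/8$. In particular $a_i$ is a node, and so $a_i\in U_i$. We charge the points on hops of $\sigma_i$ whose position is on the descending part.
\end{itemize}

We claim that requests of the same type charge disjoint sets. Suppose that $i<j$ have the same type and both charge a point $p$ labeled $(z,s)$. Then $s\in I_i\cap I_j$, so $t_j-t_i\le t_j-s\le\rho_j/4$. The definition of $\rho_j$ now gives
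\begin{equation}\label{eq:far}
d(x_j,v)\ge\rho_j\qquad\text{for all }v\in U_i.
\end{equation}

For type 1, the point $z$ is interior to an edge on the root paths of both $x_i$ and $x_j$. The lower endpoint $v$ of this edge belongs to $U_i$ and satisfies $d(x_j,v)<\rho_j$. This contradicts~\eqref{eq:far}.

For type 2, we have $\rho_i/8\le t_i-s\le t_j-s\le\rho_j/4$, so $\rho_i\le2\rho_j$. Then $d(x_i,x_j)\le\rho_i/4+\rho_j/4<\rho_j$, which again contradicts~\eqref{eq:far}.

For type 3, both $a_i$ and $a_j$ lie above $z$. Every point between $z$ and $a_j$ is within distance $\rho_j/4$ of $x_j$. By~\eqref{eq:far}, the node $a_i$ therefore lies above $a_j$, so it is an ancestor of $x_j$ at distance at least $\rho_j$. Consider the part of $\sigma_i$ after $p$. Its times lie in $[s,t_i]\subseteq I_j$. It leads from $z$ to $x_i$, so its hops cover the path from $a_j$ to $a_i$. As $d(x_j,a_j)<\rho_j/8$, the set $Y_j$ has length at least $7\rho_j/8$. Thus $j$ is of type 1, a contradiction.

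Each point of a hop is charged at most twice, and each point of a wait at most once, apart from the finitely many vertices. Hence $S/8\le2\cdot\OPT$.
\end{proof}

\subsection{Keeping Servers Near the Marks}\label{sec:keep}

It remains to serve the requests at a cost comparable to $S$.

\begin{theorem}[Storage Theorem]\label{thm:keep}
For every $\delta\ge1$, there is a deterministic online algorithm $\keep_\delta$ whose cost is at most $(9\delta+6+256\lambda/\delta)\,S$.
\end{theorem}

With $\delta=\sqrt\lambda$, Theorem~\ref{thm:keep} and Lemma~\ref{lem:radius} give the $O(\sqrt\lambda)$ bound of Theorem~\ref{thm:main}. The dependence on $N$ is treated in Section~\ref{sec:ext}.

\paragraph{Algorithm.}
The algorithm \emph{places} one server for each mark, starting with the initial server at $(x_0,0)$. Placed servers never move, and we use the same letter for a server and its node. The \emph{age} of a server is the time since it was placed. A server is \emph{younger} than another if it was placed later in the execution, possibly at the same time. There are two kinds of steps.

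\medskip
\noindent\textbf{Request Steps.}
When request $i$ arrives, send a temporary copy from the nearest server to $x_i$, and then upwards through $U_i$. At each node of $U_i$, place a new server $v$, and delete every older server $u$ with
\begin{equation}\label{eq:rule}
d(u,v)\le\delta\cdot\age(u).
\end{equation}
Then discard the temporary copies.

\medskip
\noindent\textbf{Inspection Steps.}
A server placed at time $b$ has one inspection of each \emph{level} $k\in\mathbb Z$. It takes place at the unique multiple of $2^k$ in $[b+2^k,\,b+2^{k+1})$, provided the server still exists. When $u$ is inspected, it is deleted if some existing younger server $v$ satisfies~\eqref{eq:rule}. Inspections due at the same time are performed from the youngest server to the oldest, and before any requests of that time.

\medskip
Every request is served, and the youngest server is never deleted, so the algorithm is feasible. Request steps keep the servers at distinct nodes. An inspection therefore has no effect while $\delta\cdot\age(u)$ is less than the shortest edge length, and only finitely many inspections need to be performed.

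\paragraph{Analysis.}
Claim~\ref{clm:cover} shows that enough servers are kept to make copying cheap. Claim~\ref{clm:sep} shows that they are far apart, and Claim~\ref{clm:rent} uses this to bound the rent.

\begin{claim}[Coverage]\label{clm:cover}
If a server was placed at a node $v$ at time $b$, then at every later moment, with time $t$, there is a server within distance $9\delta(t-b)$ of $v$.
\end{claim}

\begin{proof}
Each deleted server has a younger witness in~\eqref{eq:rule}. Following witnesses gives a sequence $w_0,\dots,w_m$, where $w_0$ is the server placed at $v$ and $w_m$ exists now. We may assume that $m\ge1$. Let $b_i$ be the time when $w_i$ was placed. For $i<m$, let $e_i$ be the time when it was deleted, and put $\tau_i=e_i-b_i$. Both $b_i$ and $e_i$ are nondecreasing in $i$ and lie in $[b,t]$. Moreover, $d(w_i,w_{i+1})\le\delta\tau_i$.

We show that for $i\le m-2$,
\begin{equation}\label{eq:tele}
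\tau_i\le4(e_{i+1}-e_i)+2(b_{i+2}-b_i).
\end{equation}
If $w_i$ or $w_{i+1}$ was deleted in a request step, then its witness was placed at the time of the deletion. In either case $e_i\le b_{i+2}$, and~\eqref{eq:tele} follows.

Otherwise, $w_i$ and $w_{i+1}$ were deleted in inspections, say of levels $k$ and $k'$. Simultaneous inspections treat younger servers first, so $e_i<e_{i+1}$. If $k'\ge k-1$, then both times are multiples of $2^{k-1}$, and
\[
e_{i+1}-e_i\ge2^{k-1}>\tau_i/4.
\]
If $k'\le k-2$, then $\tau_{i+1}<2^{k-1}\le\tau_i/2$, and
\[
b_{i+1}-b_i=(e_{i+1}-e_i)+\tau_i-\tau_{i+1}\ge\tau_i/2.
\]
This proves~\eqref{eq:tele}. Summing it and adding $\tau_{m-1}\le t-b$ gives $\sum_i\tau_i\le9(t-b)$.
\end{proof}

\begin{claim}[Separation]\label{clm:sep}
At any time other than $t_0,\dots,t_N$, the closed balls of radius $r_u=\delta\cdot\age(u)/8$ around the existing servers $u$ are pairwise disjoint.
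\end{claim}

\begin{proof}
Let $u$ and $v$ be existing servers with $v$ younger, and let $\tau=\age(u)$. Choose $k$ with $2^k\le\tau<2^{k+1}$. The server $u$ has survived its inspection of level $k-1$, at which its age exceeded $\tau/4$. If $v$ was placed before that inspection, then $d(u,v)>\delta\tau/4$. If $v$ was placed after it, the same inequality holds because $u$ survived the placement of $v$. Finally, $\delta\tau/4=2r_u\ge r_u+r_v$.
\end{proof}

\begin{claim}[Rent]\label{clm:rent}
The rent of $\keep_\delta$ is at most $(4+256\lambda/\delta)\,S$.
\end{claim}

\begin{proof}
We first build a history $R$ that contains all the marks. Start with $(x_0,0)$. For each request $i$ in turn, take a mark $(v,t_j)$ that attains $\rho_i$. Attach to it a wait until time $t_i$, followed by hops from $v$ to $x_i$ and then upwards through $U_i$. The waits have total length at most $S$, which implies $t_N\le S$. The hops have total length at most $2S$. Finally, prepend a wait from $(x_0,-t_N)$ to $(x_0,0)$. The waits now have total length at most $2S$.

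Next we split $R$ into long paths and double their durations, as in the ladder decomposition of~\cite{BF04}. At each non-leaf vertex, select an outgoing arc whose subtree reaches the latest time. Continuing each arc by the arc selected at its head partitions the arcs into directed paths, which we call \emph{tracks}.

Consider only times $t\in[0,t_N]$ other than $t_0,\dots,t_N$. If a track $Q$ spans the time interval $[\alpha,\beta]$, call it \emph{active} during $[\alpha,\,2\beta-\alpha]$. While it is active, let $Q(t)$ be its position at time $t$ if $t\le\beta$, and its final position otherwise. In both cases $Q(t)$ is a node. The active periods of all tracks have total length at most $4S$.

Let $u$ be a server of age $\tau$ at time $t$, and let $p$ be a vertex of $R$ labeled $(u,t-\tau)$. Since $t-2\tau\ge-t_N$, the path from the root of $R$ to $p$ contains a point $p'$ with time $t-2\tau$. If $p'$ is a vertex, let $Q$ be the track of the arc selected at $p'$. Otherwise, let $Q$ be the track containing $p'$. This track starts no later than $t-2\tau$, and by the selection rule it ends no earlier than $t-\tau$. So it is active at time $t$. Call $u$ \emph{near} if $d(u,Q(t))\le r_u$, and \emph{far} otherwise.

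\medskip
\noindent\emph{Near servers.}
By Claim~\ref{clm:sep}, each active track accounts for at most one near server at any time. The rent paid by near servers is therefore at most $4S$.

\medskip
\noindent\emph{Far servers.}
Take the path from $p'$ to $p$, together with the part of $Q$ after $p'$ with time at most $t$. This set is connected, its times lie in $[t-2\tau,t]$, and its positions include $u$ and $Q(t)$. Hence every edge between $u$ and $Q(t)$ is traversed by a hop with time in $[t-2\tau,t]$.

Let $P$ be the shortest initial part of the path from $u$ to $Q(t)$ that consists of whole edges and has length at least $r_u$. Choose one such hop for each edge of $P$, and let $H_u$ be the set of chosen hops. Write $\ell_h$ and $s_h$ for the length and time of a hop $h$. Then
\begin{equation}\label{eq:hop}
0<t-s_h\le2\tau=16r_u/\delta\qquad\text{for all }h\in H_u.
\end{equation}
Every edge of $P$ has an endpoint within distance $r_u$ of $u$. By Claim~\ref{clm:sep}, each hop thus belongs to at most two of the sets $H_u$ at time $t$.

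For each hop $h$ of $R$, let $\theta_h=32\ell_h/\delta$ and define
\[
\varphi_h(t)=
\begin{cases}
\min\{1,\ \theta_h/(t-s_h)\}&\text{if }0<t-s_h\le2^\lambda\theta_h,\\
0&\text{otherwise.}
\end{cases}
\]
Call $h\in H_u$ \emph{long} if $\ell_h\ge2^{1-\lambda}r_u$. For a long hop, \eqref{eq:hop} gives $t-s_h\le2^\lambda\theta_h$ and $\theta_h/(t-s_h)\ge2\ell_h/r_u$. So $\varphi_h(t)\ge\min\{1,2\ell_h/r_u\}$. By Proposition~\ref{prop:path}(a), the long hops have total length at least $r_u/2$, and therefore
\[
\sum_{h\in H_u}\varphi_h(t)\ge1.
\]
The number of far servers at time $t$ is consequently at most $2\sum_h\varphi_h(t)$. Since
\[
\int\varphi_h(t)\,dt=(1+\lambda\ln2)\,\theta_h\le64\lambda\ell_h/\delta
\]
and $\sum_h\ell_h\le2S$, far servers pay at most $256\lambda S/\delta$ in rent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:keep}]
When request $i$ arrives, some earlier mark $(v,t_j)$ has $d(x_i,v)\le\rho_i$ and $t_i-t_j\le\rho_i$. By Claim~\ref{clm:cover}, there is a server within distance $(9\delta+1)\rho_i$ of $x_i$. Traversing $U_i$ costs at most another $\rho_i$. The copying cost is thus at most $(9\delta+2)S$, and we add the rent from Claim~\ref{clm:rent}.
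\end{proof}

The algorithm also works in discrete time. If all $t_i$ are integers, then the deletions caused by inspections in $(t,t+1]$ are known at the end of step $t$. Performing them at that moment only reduces the rent.

\subsection{Few Requests and Other Networks}\label{sec:ext}

When there are few requests, it suffices to place servers at a subset of the marks.

\begin{lemma}\label{lem:few}
For every integer $K\ge2$, there is a deterministic algorithm that is $O(\sqrt{\log K})$-competitive on instances with at most $K$ requests.
\end{lemma}

\begin{proof}
Define the radii and the sets $U_i$ as before, and modify the request steps of $\keep_\delta$. We place a server at $x_i$. Going upwards through $U_i$, we place another only when its distance from the previous one exceeds $\rho_i/K$. Each request places at most $K$ servers, and each node of $U_i$ is within distance $\rho_i/K\le S/K$ of one of them.

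Claims~\ref{clm:cover} and~\ref{clm:sep} are unaffected. The bound on the copying cost grows by at most $S/K$ per request, and becomes $(9\delta+3)S$.

For the rent, we may assume that $S>0$, and we use the notation of Claim~\ref{clm:rent}. Near servers still pay at most $4S$. At most $K^2+1$ servers are placed, so the rent paid at ages up to $S/K^2$ is at most $2S$. A far server $u$ of larger age satisfies, by~\eqref{eq:hop},
\[
1\le\sum_{h\in H_u}\frac{\ell_h}{r_u}
\le\sum_{h\in H_u}\frac{16\,\ell_h}{\delta\,\max\{S/K^2,\ t-s_h\}}.
\]
Each hop lies in at most two sets $H_u$ at any time, and $0<t-s_h\le t_N\le S$. Integrating over $t$, these servers pay at most
\[
2\sum_h\frac{16\ell_h}{\delta}\,(1+2\ln K)\le\frac{64(1+2\ln K)}{\delta}\,S.
\]
Take $\delta=\sqrt{\log K}$ and apply Lemma~\ref{lem:radius}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
As in~\cite{KK14,KK15}, we use rapidly growing guesses for $N$. The algorithm runs in phases $q=0,1,\dots$. If $4^q<\lambda$, phase $q$ serves the next $K_q=2^{4^q}$ requests using Lemma~\ref{lem:few}. Otherwise it serves all remaining requests using $\keep_{\sqrt\lambda}$. At the end of a phase, we keep only the server at its last request, whose node and time become the origin and starting time of the next phase.

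The optimum of each phase is at most $2\cdot\OPT$. Indeed, the edges used by an optimal solution of the whole instance form a subtree of length at most $\OPT$ that contains the new origin. We can spread copies over this subtree and then follow that solution.

Phase $q$ therefore costs $O(2^q)\cdot\OPT$. If a phase $q\ge1$ receives a request, then $4^{q-1}<\min\{\lambda,\log N\}$. Summing the geometric series gives the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
For every weighted graph $G$ in one of these classes, there is a random weighted tree $T$ containing the nodes of $G$ such that
\[
d_G(u,v)\le d_T(u,v)\qquad\text{and}\qquad\E\,d_T(u,v)\le c\cdot d_G(u,v)
\]
for all nodes $u,v$, where $c$ depends only on the class~\cite{GNRS04,LS13}. Any set of nodes of a weighted tree is the node set of another weighted tree that preserves their distances up to a factor of $8$~\cite{G01}. After increasing $c$, we may thus assume that $T$ and $G$ have the same nodes.

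Run our algorithm on $T$, and implement each hop by a shortest path in $G$. This does not increase its cost. In the other direction, the optimum on $T$ has expectation at most $c$ times the optimum on $G$. Since $\lambda(T)\le\log(4n)$, the upper bound follows. Both classes contain paths, so the lower bound follows from Theorem~\ref{thm:lb} below.
\end{proof}

\section{Lower Bound for Randomized Algorithms}\label{sec:lb}

By Yao's principle, it suffices to give a random instance that is hard for every deterministic algorithm.

\begin{theorem}\label{thm:lb}
For every integer $k$ with $1\le k\le\lambda-2$, there is a random instance on $T$ with fewer than $2^{k+1}$ requests on which every deterministic online algorithm satisfies
\[
\E[\ALG]\ge\frac{\sqrt k}{24}\cdot\E[\OPT]>0.
\]
\end{theorem}

The lower bounds in Theorem~\ref{thm:main} follow by taking $k=\lfloor\lambda\rfloor-2$ or $k=\lfloor\min\{\lambda-2,\log N-1\}\rfloor$. If this number is less than $1$, the trivial lower bound of $1$ suffices.

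We now describe the instance. Let $P$ be a path that attains $\lambda$, and let $L$ be its length. The origin $x_0$ is an endpoint of $P$. Set $\delta=\sqrt k$, and for $j=1,\dots,k$ define
\[
m_j=2^{k-j},\qquad r_j=\frac{L}{4m_j},\qquad\tau_j=\frac{r_j}{\delta}.
\]
Note that $\tau_{j+1}=2\tau_j$ and $m_j\tau_j=L/(4\delta)$. Also, $r_j\ge2^{-k-1}L\ge2^{1-\lambda}L=\mu(P)$. By Proposition~\ref{prop:path}(b), we can fix a set $X_j$ of $m_j$ nodes of $P$ at pairwise distance at least $r_j$.

At each time $\tau_j$, we first request $x_0$. Then, with probability $1/\delta$ and independently of the past, we request all nodes of $X_j$ at that same time. We call these requests \emph{batch $j$}. The number of requests is at most $k+2^k-1<2^{k+1}$.

\begin{lemma}\label{lem:stage}
Every deterministic online algorithm has expected cost at least $L/(16\delta)$ during the time interval $(\tau_j/2,\tau_j]$.
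\end{lemma}

\begin{proof}
Condition on which of the batches $1,\dots,j-1$ arrive. This fixes the actions of the algorithm before time $\tau_j$. If it has at least $m_j/2$ servers throughout $(\tau_j/2,\tau_j)$, then it pays at least $m_j\tau_j/4$ in rent.

Otherwise, it has fewer than $m_j/2$ servers at some moment of this open interval. The open balls of radius $r_j/2$ around the nodes of $X_j$ are disjoint, so at least $m_j/2$ of them contain no server at that moment. If batch $j$ arrives, then by the end of time $\tau_j$ a copy must reach the center of each of these balls from outside. This takes a distance of at least $r_j/2$ inside the ball. The expected copying cost is thus at least
\[
\frac1\delta\cdot\frac{m_j}{2}\cdot\frac{r_j}{2}=\frac{m_j\tau_j}{4}.
\]
In both cases the bound equals $L/(16\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The intervals in Lemma~\ref{lem:stage} are disjoint, so $\E[\ALG]\ge kL/(16\delta)=\sqrt k\,L/16$.

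An offline solution can spread copies along $P$ at time $0$, at cost $L$. It keeps the server at $x_0$ until time $\tau_k$. For each batch $j$ that will arrive, it keeps the servers of $X_j$ until time $\tau_j$. It deletes all other servers at once. Therefore
\[
\E[\OPT]\le L+\tau_k+\sum_{j=1}^k\frac{m_j\tau_j}{\delta}
=L+\frac{L}{4\delta}+\frac{kL}{4\delta^2}\le\frac{3L}{2}.
\]
Since $\OPT\ge\tau_k>0$, the theorem follows.
\end{proof}

Lemma~\ref{lem:stage} holds for any initial placement of the servers. When $N$ is unrestricted, we can therefore repeat the construction independently, starting each repetition when the previous one ends. So the $\Omega(\sqrt\lambda)$ bound persists if the origin is prescribed, or if an additive constant is allowed in the competitive ratio.

\paragraph{Lower bounds for the line and for SRSA.}
It remains to check that the construction fits the two models of Corollary~\ref{cor:line}.

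\begin{proof}[Proof of Corollary~\ref{cor:line}]
Deterministic algorithms with the stated ratios are given in~\cite{KK14}. For the lower bounds, we may assume that $n$ and $N$ are large.

For the line with unit edges, let $k$ be the largest power of $4$ with $2^{2k+2}\le n-1$, so that $k=\Theta(\log n)$. Use a subpath of length $L=2^{2k+2}$ in the construction. Then $r_j=2^{k+j}$ and $\tau_j=2^{k+j}/\sqrt k$ are integers. Both the instance and our offline solution belong to the discrete model. Discrete online algorithms are a special case of ours, so the ratio is at least $\sqrt k/24$.

For SRSA, let $k=\lfloor\log N\rfloor-1$ and $P=[0,L]$, with time as the vertical coordinate. Let $X_j$ consist of $m_j$ points at spacing $r_j$. In this model, the algorithm sees the next point and may then draw anywhere at or above the height of the previous point~\cite{KK14,KK15}. The request $(x_0,\tau_j)$ ensures that everything below height $\tau_j$ is fixed before the algorithm learns whether batch $j$ arrives.

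Now apply the proof of Lemma~\ref{lem:stage} to the heights that carry no horizontal segment. The servers at such a height are the points of the drawing that can be reached from the origin without descending. Rent corresponds to vertical length, and copying to horizontal length. The proof does not use that servers lie at nodes, so the ratio is again at least $\sqrt k/24$.
\end{proof}

\end{document}
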